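# Noncontextuality inequalities of logarithmic size and certification of multiqubit quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many correlators a noncontextuality or Bell inequality needs in order to certify $n$ qubits, with two dichotomic observables per qubit. The best schemes known to us use $n+1$. We construct an inequality with at most $\log_2 n+11$ correlators whose maximal violation certifies $n$ qubits and a genuinely entangled graph state on them. A second inequality, with $O(\sqrt n)$ correlators, also certifies every observable up to the labeling of its outcomes. Lower bounds valid for all inequalities in this scenario show that the first count is asymptotically optimal and that the second is optimal up to a constant factor. If the outcome labels must be certified too, the minimum is exactly $n+1$. Both new schemes are robust, with constants polynomial in $n$.

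## I. Introduction

Graph states underlie measurement-based computation and stabilizer error correction [1], so users of devices that prepare them need a way to check those devices. Tomography is too costly for many qubits and presupposes calibrated measurements. Self-testing [2] instead infers the state and the measurements from the maximal violation of a Bell inequality. Contextuality gives similar conclusions when spatial separation is replaced by assumed compatibility relations [3,4].

Santos, Jebarathinam and Augusiak [5] self-tested the $n$-qubit complete graph state and $2n$ Pauli observables with a noncontextuality inequality of $n+\binom n3$ correlators. They asked whether this scaling can be improved, and how little information about the correlations suffices for certification.

The smallest count known to us comes from the Bell literature. McKague [6] self-tests every connected non-bipartite graph state with $n+1$ correlators, and his argument needs only the commutation relations of Ref. [5]. Later inequalities for graph states [7–9], and the temporal version of Ref. [5] in Ref. [10], also have at least linearly many terms. Shorter inequalities are known for other tasks. Those of Ref. [11] certify a subspace of exponential dimension rather than a state. The constant-size tests of Refs. [12,13] concern two parties with more than two settings each.

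Here we show that linear scaling is not needed, and we determine the optimal scaling at three levels of certification. The constructions apply to every $n\ge14$.

| What is certified | Previously sufficient | Sufficient | Necessary |
|---|---|---|---|
| $n$ qubits and a connected graph state | $n+1$ | $\log_2 n+11$ | $\log_2 n-\log_2\log_2 n$ |
| Also all observables, up to outcome labels | $n+1$ | $2\sqrt{5n}+13$ | $\sqrt n-\frac32$ |
| Also the outcome labels | $n+1$ | $n+1$ (Ref. [6]) | $n+1$ |

Stabilizer-based schemes spend a correlator on each stabilizer generator. We avoid this by using observables that do not anticommute. One CHSH expression forces the angles between the paired observables to be essentially the Fourier coefficients of a Boolean function. A second forces that function to take one of its values at a single point. Together they imply all but $O(\log n)$ of the stabilizer relations.

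Section II fixes the scenario and the definitions. Section III treats three qubits and develops the method. Section IV gives the two families and the lower bounds, and Section V deals with robustness.

## II. Preliminaries

### A. Contextuality scenario

We use the scenario of Ref. [5]. Each of $n$ *sites* carries Hermitian operators $A_i,B_i$ with $A_i^2=B_i^2=\mathbb 1$, and operators of different sites commute. A *realization* consists of such operators on a Hilbert space of arbitrary finite dimension and a unit vector $\psi$. Spatially separated sites are a special case.

A *correlator* is the expectation value of a nonempty product $M$ containing at most one observable of each site. We consider expressions
$$\mathcal I=\sum_{k=1}^m c_k\langle M_k\rangle$$
with real coefficients, and we measure their size by $m$. The classical bound $\eta_C$ is the maximum over assignments of $\pm1$ to the observables. The quantum bound $\eta_Q$ is the maximum over realizations, and a realization attaining it is *optimal*.

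For a sign vector $s\in\{\pm1\}^n$ and a set $T$ of sites, put
$$A^s=\prod_{i:\,s_i=-1}A_i,\qquad W_i=A_iB_i,\qquad g_T=\prod_{i\in T}B_i\prod_{i\notin T}A_i=A^{-\mathbf 1}\prod_{i\in T}W_i .$$
For a vector of angles $\theta$, let $\theta(T)=\sum_{i\in T}\theta_i$, and let $s\theta$ be the coordinatewise product. We write $|\alpha|_\circ$ for the distance from $\alpha$ to $2\pi\mathbb Z$. For a tuple, $|\cdot|_\circ$ is the maximum over its entries.

The *qubit realization with angles $\theta$* has $A_i=X_i$ and $B_i=\cos\theta_i\,X_i+\sin\theta_i\,Y_i$, so that $W_i=e^{\mathrm i\theta_iZ_i}$. The computational basis is labeled by sign vectors, with $Z_i|s\rangle=s_i|s\rangle$.

### B. Graph states

For a subgroup $C\subset\{\pm1\}^n$, define
$$|C\rangle=|C|^{-1/2}\sum_{s\in C}|s\rangle .$$
Choose a set $I$ of sites whose signs parametrize $C$ freely. Every other sign is a product $s_j=\prod_{i\in N(j)}s_i$ with $N(j)\subset I$. Hadamard gates outside $I$ turn $|C\rangle$ into the graph state of the bipartite graph joining each $j$ to $N(j)$. If this graph is connected, the state is genuinely multipartite entangled [1].

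### C. Self-testing

**Definition 1.** Let $\chi$ be an $n$-qubit state.

(a) $\mathcal I$ *certifies* $\chi$ if every optimal realization has an invariant subspace $V\ni\psi$ and a unitary $U:V\to(\mathbb C^2)^{\otimes n}\otimes\mathcal K$ with two properties. First, $U\psi=\chi\otimes\mathrm{aux}$. Second, for each $i$ the algebra generated by $UA_iU^\dagger$ and $UB_iU^\dagger$ contains $X_i\otimes\mathbb 1$ and $Z_i\otimes\mathbb 1$.

(b) $\mathcal I$ *self-tests up to relabeling* the state $\chi$ and noncommuting pairs $\tilde A_i,\tilde B_i$ on the respective qubits if, in addition,
$$UA_iU^\dagger=\tilde A_i\otimes\Sigma_i,\qquad UB_iU^\dagger=\tilde B_i\otimes\Sigma_i'$$
for commuting Hermitian involutions $\Sigma_i,\Sigma_i'$ on $\mathcal K$.

(c) It *self-tests strictly* if moreover $\Sigma_i=\Sigma_i'=\mathbb 1$.

Level (c) is the notion used in Refs. [4,5]. Level (b) leaves open only which outcome of each measurement is called $+1$. At level (a), qubit $i$ is identified by the observables of site $i$, so the statement about the state is not emptied by the freedom of a global unitary. Every level implies that the dimension is at least $2^n$.

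## III. The simplest inequality and self-testing of a three-qubit graph state

### A. Simplest inequality

Our building block is the weighted CHSH expression (see, e.g., Ref. [14]), applied to groups of sites. For disjoint nonempty sets $x,y,z$ of sites and $\phi\in[\pi/4,3\pi/4]$, let
$$\mathrm{CHSH}_\phi(x,y,z)=\cos\tfrac\phi2\,\langle g_y+g_{x\cup y}\rangle+\sin\tfrac\phi2\,\langle g_z-g_{x\cup z}\rangle .$$
Let $A_x$ and $B_x$ be the products of the $A_i$ and of the $B_i$ over $x$. The two operators above are $A_x+B_x$ and $A_x-B_x$, each multiplied by an involution commuting with it. The classical bound is therefore at most $2\max(\cos\frac\phi2,\sin\frac\phi2)<2$. Since
$$\|(A_x+B_x)\psi\|^2+\|(A_x-B_x)\psi\|^2=4,$$
the Cauchy–Schwarz inequality gives $|\mathrm{CHSH}_\phi|\le2$ in every realization.

The simplest inequality of our type has three sites:
$$\mathcal I_3=\langle A_1A_2A_3\rangle+\mathrm{CHSH}_\phi(\{1\},\{2\},\{3\})\le\eta_C<3 .$$
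Its analysis rests on the function
$$\Delta_\phi(\alpha,\beta,\gamma)=2-\cos\tfrac\phi2\,[\cos\beta+\cos(\alpha+\beta)]-\sin\tfrac\phi2\,[\cos\gamma-\cos(\alpha+\gamma)].$$

**Lemma 1.** Let $a(\phi)=(\phi,-\frac\phi2,\frac{\pi-\phi}2)$. The function $\Delta_\phi$ is even, nonnegative, and zero at $\pm a(\phi)$. For every $(\alpha,\beta,\gamma)$ there is a sign $f$ with
$$|(\alpha,\beta,\gamma)-f\,a(\phi)|_\circ\le10\sqrt{\Delta_\phi(\alpha,\beta,\gamma)} .$$

*Proof.* By evenness and periodicity, assume $0\le\alpha\le\pi$; we take $f=1$. With $b=\beta+\frac\alpha2$ and $c=\gamma+\frac\alpha2-\frac\pi2$,
$$\Delta_\phi=\left|\cos\tfrac\phi2-e^{\mathrm ib}\cos\tfrac\alpha2\right|^2+\left|\sin\tfrac\phi2-e^{\mathrm ic}\sin\tfrac\alpha2\right|^2 .$$
This is nonnegative and vanishes at $a(\phi)$. It also gives
$$\Delta_\phi\ge2-2\cos\tfrac{\alpha-\phi}2\ge(\alpha-\phi)^2/\pi^2 .$$
For $u,v\ge0$ one has $|u-ve^{\mathrm ib}|\ge u|b|_\circ/\pi$. Both $\cos\frac\phi2$ and $\sin\frac\phi2$ exceed $\frac38$, so $|b|_\circ,|c|_\circ\le\frac{8\pi}3\sqrt{\Delta_\phi}$. The deviations of $\beta$ and $\gamma$ from $a(\phi)$ are $b-\frac{\alpha-\phi}2$ and $c-\frac{\alpha-\phi}2$. The claim follows from $\frac{8\pi}3+\frac\pi2<10$. ∎

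For single correlators we will use the elementary bound
$$|\lambda|_\circ\le3\sqrt{1-\cos\lambda}.\tag{1}$$

### B. Self-testing

All our expressions have the same form. Take a group $C\subset\{\pm1\}^n$ that contains $-\mathbf 1$, with generators $s^{(1)},\dots,s^{(\ell)}$, and set
$$\mathcal I=\sum_{j=1}^\ell\big\langle A^{s^{(j)}}\big\rangle+\langle J\rangle,\qquad J=\sum_Tc_T\,g_T .\tag{2}$$
Here $\langle J\rangle$ is a sum of CHSH blocks and of single terms $\pm\langle g_T\rangle$. Let $h$ be twice the number of blocks plus the number of single terms. Then $\|J\|\le h$ and $\mathcal I\le\ell+h$. Define
$$\Delta(\theta)=h-\sum_Tc_T\cos\theta(T),\qquad \bar\Delta(\theta)=\frac1{|C|}\sum_{s\in C}\Delta(s\theta).$$
The function $\Delta$ is a sum of nonnegative *deficits*: $\Delta_\phi(\theta(x),\theta(y),\theta(z))$ for each block and $1\mp\cos\theta(T)$ for each single term.

**Definition 2.** Expression (2) is *$\kappa$-rigid at $\theta^*$ with orders $R_i\in\mathbb N$* if:

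- $\bar\Delta(\theta^*)=0$;
- $\tau_i:=\operatorname{dist}(R_i\theta_i^*,\pi\mathbb Z)>0$ for all $i$;
- whenever $\bar\Delta(\theta)<\kappa$, there is $s\in C$ with
$$|R_i(\theta_i-s_i\theta_i^*)|_\circ\le\tau_i\sqrt{\bar\Delta(\theta)/\kappa}\qquad\text{for all }i.$$

**Lemma 2.** A rigid expression has $\eta_Q=\ell+h$ and certifies $|C\rangle$. In every optimal realization one can take
$$UA_iU^\dagger=X_i\otimes\mathbb 1,\qquad UB_iU^\dagger=X_i\otimes\cos\Theta_i+Y_i\otimes\sin\Theta_i,\tag{3}$$
where the $\Theta_i$ are commuting Hermitian operators with $e^{\mathrm iR_i\Theta_i}=e^{\mathrm iR_i\theta_i^*}\mathbb 1$.

*Proof. Step 1: the qubits.* Consider any realization. The $W_i$ are commuting unitaries. Let $E_\theta$ project onto the joint eigenspace where $W_i=e^{\mathrm i\theta_i}$ for all $i$. Since $A_iW_iA_i=W_i^{-1}$, we have $A^sE_\theta A^s=E_{s\theta}$.

For $s\in\{\pm1\}^n$, let $V_s$ be the sum of the joint eigenspaces with
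$$s_i\sin(R_i\theta_i)\sin(R_i\theta_i^*)>0\qquad\text{for all }i.$$
These subspaces are mutually orthogonal, and $V_s=A^sV_{\mathbf 1}$. Hence $V=\bigoplus_sV_s$ is invariant under all observables. Put $\mathcal K=V_{\mathbf 1}$ and define $U(A^s\zeta)=|s\rangle\otimes\zeta$ for $\zeta\in\mathcal K$. Write $W_i|_{\mathcal K}=e^{\mathrm i\Theta_i}$. Then $A_i$ becomes $X_i$ and $W_i$ becomes $e^{\mathrm iZ_i\otimes\Theta_i}$, which gives Eq. (3).

*Step 2: invariant vectors.* Let $\xi$ be fixed by all $A^s$ with $s\in C$. The weights $\nu(\theta)=\|E_\theta\xi\|^2$ are then $C$-invariant. As $-\mathbf 1\in C$, we have $\langle\xi|g_T|\xi\rangle=\sum_\theta\nu(\theta)\cos\theta(T)$. Therefore
$$\langle\xi|(h-J)|\xi\rangle=\sum_\theta\nu(\theta)\,\bar\Delta(\theta).\tag{4}$$
Applied to $|C\rangle$ in the qubit realization with angles $\theta^*$, this shows that $\eta_Q=\ell+h$.

Suppose in addition that $\bar\Delta<\kappa$ on the support of $\nu$. For $\theta$ in this support, rigidity gives $s\in C$ with $|R_i\theta_i-s_iR_i\theta_i^*|_\circ<\tau_i$ for all $i$. So $E_\theta\xi\in V_s$. By invariance, $\xi=\sum_{s\in C}A^s\xi_{\mathbf 1}$, where $\xi_{\mathbf 1}$ is the component of $\xi$ in $V_{\mathbf 1}$. With $\mathrm{aux}=\sqrt{|C|}\,\xi_{\mathbf 1}$ we obtain
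$$U\xi=|C\rangle\otimes\mathrm{aux},\qquad \big\|(e^{\mathrm iR_i\Theta_i}-e^{\mathrm iR_i\theta_i^*})\,\mathrm{aux}\big\|^2\le\frac{\tau_i^2}\kappa\sum_\theta\nu(\theta)\bar\Delta(\theta).\tag{5}$$
The inequality uses rigidity and the $C$-invariance of $\nu\bar\Delta$.

*Step 3: optimal realizations.* Optimality forces $A^s\psi=\psi$ for all $s\in C$, and $\langle J\rangle=h$. By Eq. (4), $\bar\Delta$ vanishes on the support of $\nu$, so Eq. (5) holds for $\xi=\psi$ with zero on the right. Restrict $\mathcal K$ to the subspace where $e^{\mathrm iR_i\Theta_i}=e^{\mathrm iR_i\theta_i^*}$ for all $i$; it contains $\mathrm{aux}$. On the corresponding invariant subspace,
$$U\,\frac{W_i^{R_i}-W_i^{-R_i}}{2\mathrm i\sin(R_i\theta_i^*)}\,U^\dagger=Z_i\otimes\mathbb 1 .$$
Thus the algebra of site $i$ contains both $X_i$ and $Z_i$. ∎

The map $U$ is the restriction to $V$ of a product $\Phi=\Phi_1\cdots\Phi_n$ of swap isometries of the standard type [2,6]:
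$$\Phi_i=|{+1}\rangle\otimes\Pi_i+|{-1}\rangle\otimes A_i(\mathbb 1-\Pi_i).$$
Here $\Pi_i$ is the spectral projector of $W_i$ onto the angles with $\sin(R_i\theta_i)\sin(R_i\theta_i^*)>0$. For separated sites each $\Phi_i$ is local, so Lemma 2 also self-tests the state in the usual Bell sense.

For $\mathcal I_3$ we have $C=\{\pm\mathbf 1\}$ and $\bar\Delta=\Delta_\phi$. Lemma 1 shows rigidity at $a(\phi)$ with $R_i=1$ and $\kappa=(\pi/80)^2$. Hence $\mathcal I_3$ strictly self-tests the three-qubit GHZ state and its observables.

## IV. Scalable inequalities and self-testing of multiqubit graph states

### A. An inequality with logarithmically many correlators

Let $n\ge14$, and let $r\ge2$ be the largest integer with $3\cdot2^r+2\le n$. Put
$$R=2^r,\qquad\phi=\frac\pi2+\frac\pi R,\qquad\phi'=\Big(1-\frac2R\Big)\phi .$$
Then $\phi\in(\frac\pi2,\frac{3\pi}4]$ and $\phi'\in[\frac{3\pi}8,\frac\pi2)$. Since $\phi$ is an odd multiple of $\pi/R$,
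$$\operatorname{dist}(j\phi,\pi\mathbb Z)\ge\pi/R\qquad\text{for all integers }0<|j|<R.\tag{6}$$

Each site $i$ receives a label $S_i\subset\{1,\dots,r\}$ as follows.

- For every subset $S$ there are three sites $x_S,y_S,z_S$ with label $S$. They form the sets $x,y,z$.
- Two further sites $y',z'$ have label $\emptyset$.
- Fewer than $3R$ sites remain. We split them into $\mu\le3$ groups $w_1,\dots,w_\mu$ of at most $R$ sites each, with distinct labels inside each group. Let $\bar w_j$ consist of $w_j$ and the sites $x_S$ that carry the same labels.

For $u\in\{\pm1\}^r$ write $u_S=\prod_{l\in S}u_l$. Let $C$ consist of the vectors $s(t,u)$ with entries
$$s_i=t\,u_{S_i},\qquad t=\pm1,\quad u\in\{\pm1\}^r .$$
This is the first-order Reed–Muller code with repeated coordinates. Our expression is
$$\mathcal L_n=\Big\langle\prod_iA_i\Big\rangle+\sum_{l=1}^r\Big\langle\prod_{i:\,l\in S_i}A_i\Big\rangle+\mathrm{CHSH}_\phi(x,y,z)+\mathrm{CHSH}_{\phi'}(\{x_\emptyset\},\{y'\},\{z'\})+\sum_{j=1}^\mu\langle g_{\bar w_j}\rangle .$$
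It has the form (2) with $\ell=r+1$ and $h=4+\mu$.

To define the reference angles, let $f_*(u)=-1$ for $u=\mathbf 1$ and $f_*(u)=1$ otherwise. Then $f_*(u)=\sum_S\hat f_Su_S$, where $\hat f_\emptyset=1-2/R$ and $\hat f_S=-2/R$ for $S\ne\emptyset$. Set
$$(\theta^*_{x_S},\theta^*_{y_S},\theta^*_{z_S})=\hat f_S\,a(\phi),\qquad(\theta^*_{x_\emptyset},\theta^*_{y'},\theta^*_{z'})=a(\phi').$$
The two prescriptions agree on $x_\emptyset$. A remaining site with label $S$ gets the angle $-\theta^*_{x_S}$.

**Lemma 3.** $\mathcal L_n$ is $\kappa$-rigid at $\theta^*$ with $R_i=R$ and $\kappa=1/(49R^4)$.

*Proof.* At the point $s(t,u)\theta^*$, the first block has arguments $t f_*(u)\,a(\phi)$, the second has arguments $t\,a(\phi')$, and every single term has angle zero. Hence $\bar\Delta(\theta^*)=0$.

Modulo $\pi$, each $R\theta_i^*$ equals $\pm j\phi$ with $j\in\{1,2,\frac R2-1,R-2\}$. So $\tau_i\ge\pi/R$ by Eq. (6).

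Now suppose $\bar\Delta=\bar\Delta(\theta)<\kappa$, and put $\delta=10R\sqrt{\bar\Delta}$, so that $\delta<\pi/R$. Since $\Delta$ is even, $\bar\Delta$ is the mean over $u$ of $\Delta_u:=\Delta(s(1,u)\theta)$. By concavity, $\sum_u\sqrt{\Delta_u}\le R\sqrt{\bar\Delta}$.

*First block.* For each $u$, Lemma 1 gives a sign $f(u)$ with
$$\Big|\sum_Su_S\,(\theta_{x_S},\theta_{y_S},\theta_{z_S})-f(u)\,a(\phi)\Big|_\circ\le10\sqrt{\Delta_u}.$$
Fix $S$, multiply by $u_S$, and sum over $u$. Integer combinations respect congruences modulo $2\pi$, so
$$\Big|R\,(\theta_{x_S},\theta_{y_S},\theta_{z_S})-a(\phi)\sum_uf(u)u_S\Big|_\circ\le\delta .\tag{7}$$

*Second block.* Its deficit does not depend on $u$, so it is at most $\bar\Delta$. Lemma 1 gives a sign $t$ with
$$\big|R\,(\theta_{x_\emptyset},\theta_{y'},\theta_{z'})-tR\,a(\phi')\big|_\circ\le\delta .\tag{8}$$

*Counting.* Write $\sum_uf(u)-t(R-2)=2j$, where $j$ is an integer with $|j|<R$. Compare the first entry of Eq. (7) for $S=\emptyset$ with the first entry of Eq. (8). Since $R\phi'=(R-2)\phi$, this gives
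$$|2j\phi|_\circ\le2\delta<2\pi/R .$$
By Eq. (6), $j=0$. Thus $f$ takes the value $-t$ at exactly one point $v$, which means $f(u)=t f_*(uv)$. Consequently
$$\sum_uf(u)u_S=t\,v_S\,R\hat f_S .$$
With $s=s(t,v)\in C$, Eqs. (7) and (8) now read $|R(\theta_i-s_i\theta_i^*)|_\circ\le\delta$ for all sites in $x,y,z$ and for $y',z'$.

*Remaining sites.* For a group $w_j$, Eq. (1) gives
$$\Big|\sum_{i\in w_j}u_{S_i}\big(\theta_i+\theta_{x_{S_i}}\big)\Big|_\circ\le3\sqrt{\Delta_u}.$$
The labels in the group are distinct, so the same inversion yields $|R(\theta_i+\theta_{x_{S_i}})|_\circ\le\delta$ for each $i\in w_j$.

We conclude that, for every site,
$$|R(\theta_i-s_i\theta_i^*)|_\circ\le2\delta\le7\pi R\sqrt{\bar\Delta}\le\tau_i\sqrt{\bar\Delta/\kappa}.\qquad∎$$

**Theorem 1.** For $n\ge14$, the expression $\mathcal L_n$ has at most $\log_2n+11$ correlators and satisfies $\eta_Q=r+5+\mu>\eta_C+0.48$. Its maximal violation certifies $|C\rangle$, which is a connected $n$-qubit graph state up to local Hadamard gates. In particular, it witnesses dimension at least $2^n$.

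*Proof.* There are $r+9+\mu\le r+12$ correlators, and $r<\log_2(n/3)$. Lemmas 2 and 3 give $\eta_Q$ and the certification. The two blocks give
$$\eta_Q-\eta_C\ge4-2\sin\tfrac{3\pi}8-2\cos\tfrac{3\pi}{16}>0.48 .$$
For the graph, take $I=\{x_\emptyset,x_{\{1\}},\dots,x_{\{r\}}\}$. A site outside $I$ with label $S$ is joined to $x_{\{l\}}$ for each $l\in S$, and also to $x_\emptyset$ when $|S|$ is even. Every such site has a neighbor in $I$. The sites with two-element labels connect all of $I$. ∎

For $n=100$ the inequality has $15$ correlators, compared with $101$ in Ref. [6] and $161\,800$ in Ref. [5]. For $n=10^6$ it has $28$. The first $r+1$ terms share one context, so at most twelve contexts are used for any $n$.

The theorem fixes each $A_i$ exactly, but it fixes the angle of $B_i$ only modulo $2\pi/R$. The next family removes this ambiguity, up to a sign.

### B. Certification of the state and all observables

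Let $n\ge14$, and let $p$ be the smallest even integer with $p-1\ge\sqrt{n/5}$. Then $p\ge4$ and $3p\le n$.

Arrange the sites in $p$ *rows*, with row $l$ containing three sites $x_l,y_l,z_l$. Split the other sites into $\mu=\lceil(n-3p)/(p-1)\rceil$ groups $w_j$ of at most $p-1$ sites. Place the members of each group in distinct rows among the first $p-1$. Let $\bar w_j$ consist of $w_j$ and the sites $y_l$ of the same rows, and let $x=\{x_1,\dots,x_p\}$.

Let $C$ consist of the sign vectors that have a constant value $t_l$ on each row $l$, with $\prod_lt_l=1$. It contains $-\mathbf 1$ because $p$ is even. Define
$$\mathcal S_n=\sum_{l=1}^{p-1}\Big\langle\prod_{i\text{ in row }l\text{ or }p}A_i\Big\rangle+\sum_{l=1}^p\mathrm{CHSH}_{\pi/2}(\{x_l\},\{y_l\},\{z_l\})+(-1)^{p/2}\langle g_x\rangle+\sum_{j=1}^\mu\langle g_{\bar w_j}\rangle .$$
Here $\ell=p-1$ and $h=2p+1+\mu$. The reference angles are $(\frac\pi2,-\frac\pi4,\frac\pi4)$ on $(x_l,y_l,z_l)$ and $\frac\pi4$ on all other sites.

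**Lemma 4.** $\mathcal S_n$ is $\kappa$-rigid at these angles with $\kappa=1/(200p)$. The orders are $R_i=1$ on the sites $x_l,y_l,z_l$ and $R_i=2$ elsewhere.

*Proof.* If $N$ of the signs $t_l$ are negative, then $\sum_lt_l\frac\pi2=\frac{p\pi}2-N\pi$. On $C$ the number $N$ is even, so the term with $g_x$ has zero deficit at every $s\theta^*$. The other deficits vanish there too, and $\bar\Delta(\theta^*)=0$. The margins $\tau_i$ are at least $\frac\pi4$, and they equal $\frac\pi2$ where $R_i=2$.

Suppose $\bar\Delta=\bar\Delta(\theta)<\kappa$. The deficit $\Delta_l$ of the $l$th block is $C$-invariant, so $\sum_l\Delta_l\le\bar\Delta$. Lemma 1 gives signs $t_l$ with
$$\big|(\theta_{x_l},\theta_{y_l},\theta_{z_l})-t_l\,(\tfrac\pi2,-\tfrac\pi4,\tfrac\pi4)\big|_\circ\le10\sqrt{\Delta_l}.$$

Choose $s'\in C$, with row signs $t'_l$, such that $\Delta(s'\theta)\le\bar\Delta$. Modulo $2\pi$, the sum $\sum_lt'_l\theta_{x_l}$ is within $3\sqrt{\bar\Delta}$ of $\frac{p\pi}2$, by Eq. (1). It is also within $10\sqrt{p\bar\Delta}$ of $\frac{p\pi}2-N\pi$, where $N$ counts the rows with $t_l\ne t'_l$. These two errors add up to less than $1$, so $N$ is even. Hence the $t_l$ define an element $s\in C$.

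Now take $i\in w_j$ in row $l$. By Eq. (1) and concavity, the mean of $|(s'\theta)(\bar w_j)|_\circ$ over $s'\in C$ is at most $3\sqrt{\bar\Delta}$. Flipping rows $l$ and $p$ changes $(s'\theta)(\bar w_j)$ by $\pm2(\theta_i+\theta_{y_l})$. So $|2(\theta_i+\theta_{y_l})|_\circ\le6\sqrt{\bar\Delta}$, and therefore
$$|2(\theta_i-t_l\tfrac\pi4)|_\circ\le26\sqrt{\bar\Delta}.$$
Since $\kappa^{-1/2}>28$, all the bounds in Definition 2 hold. ∎

**Theorem 2.** For $n\ge14$, the expression $\mathcal S_n$ has fewer than $2\sqrt{5n}+13$ correlators and satisfies $\eta_Q=3p+\mu\ge\eta_C+(2-\sqrt2)p$. It self-tests up to relabeling the state $|C\rangle$, a connected graph state up to local Hadamard gates, together with all $2n$ observables of the qubit realization with angles $\theta^*$.

*Proof.* There are $5p+\mu$ correlators. We have $5p<\sqrt{5n}+15$ and
$$\mu<\frac n{p-1}-2\le\sqrt{5n}-2 .$$
Lemmas 2 and 4 give $\eta_Q$, and each block loses at least $2-\sqrt2$ classically. The same lemmas show that $\Sigma_i'=e^{\mathrm i(\Theta_i-\theta_i^*)}$ squares to the identity. Equation (3) then reads $UA_iU^\dagger=\tilde A_i\otimes\mathbb 1$ and $UB_iU^\dagger=\tilde B_i\otimes\Sigma'_i$.

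For the graph, take $I=\{x_1,\dots,x_{p-1}\}$. The other sites of a row $l<p$ are joined to $x_l$. The sites of row $p$ are joined to all of $I$. ∎

### C. The minimal number of correlators

Now let $\mathcal I=\sum_{k=1}^mc_k\langle M_k\rangle$ be arbitrary. Let $b_k$ be the set of sites at which $M_k$ contains $B_i$. Let $d^{(k)}$ be the sign vector equal to $-1$ exactly at the sites that occur in $M_k$. These vectors generate a group $D$ with $|D|\le2^m$. In a qubit realization,
$$M_k|s\rangle=\exp\Big(\mathrm i\sum_{j\in b_k}s_j\theta_j\Big)\,|d^{(k)}s\rangle .\tag{9}$$

**Lemma 5.** Some qubit realization is optimal and has its state in $\operatorname{span}\{|s\rangle:s\in D\}$.

*Proof.* By Jordan's lemma [5,15], every realization is a direct sum of tensor products of blocks of dimension at most two. Each such product is contained in a qubit realization. By compactness, some qubit realization attains $\eta_Q$.

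By Eq. (9), $\sum_kc_kM_k$ preserves the span of each coset of $D$. So it has a top eigenvector supported on one coset $sD$. Conjugation by $A^s$ moves this coset to $D$ and replaces $\theta$ by $s\theta$. ∎

**Theorem 3.** Let $n\ge3$.

(i) If every optimal realization has dimension at least $2^n$, then $n\le m2^{m-1}$. Hence $m\ge\log_2n-\log_2\log_2n$.

(ii) If $\mathcal I$ self-tests an $n$-qubit state and observables up to relabeling, then $n\le m^2+3m$. Hence $m>\sqrt n-\frac32$.

(iii) If it self-tests them strictly, then $m\ge n+1$.

(iv) If $\mathcal I$ certifies the complete graph state, then $m\ge n/2$.

*Proof.* In parts (i), (ii) and (iv), let $(\theta,\psi)$ be the realization from Lemma 5.

(i) No optimal qubit realization has a vanishing angle $\theta_i$. Otherwise $A_i=B_i$ would commute with all observables, and one of its eigenspaces would carry an optimal realization of dimension $2^{n-1}$.

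Classify the sites by the set $T\subset\{1,\dots,m\}$ of correlators in which they occur. Every $s\in D$ is constant on each class. For $s\in D$, the angles of a class therefore enter Eq. (9) only through $|T|$ real linear forms. If the class had more than $|T|$ sites, we could move its angles along a line in the common kernel of these forms until one angle vanished. The state $\psi$ would remain optimal, which is impossible. Thus
$$n\le\sum_T|T|=m2^{m-1}.$$
Either $m\ge\log_2n$, or this gives $2^m\ge n/\log_2n$. In both cases the stated bound follows.

(ii) Consider the vectors $e\in\mathbb Z_4^n$ that satisfy, for all $k,l$,
$$\sum_{i\in b_k}e_i\equiv0\pmod4,\qquad\sum_{i\in b_k:\ d^{(l)}_i=-1}e_i\equiv0\pmod2 .$$
They form a group of order at least $4^{n-m}2^{-m^2}$. Their reductions modulo $2$ form a group $\Gamma$ with $|\Gamma|\ge2^{n-2m-m^2}$.

The parity of $\sum_{i\in b_k:\,s_i=-1}e_i$ is additive in $s$, so it is even for all $s\in D$. Hence $\sum_{i\in b_k}s_ie_i\equiv0\pmod4$ on $D$. By Eq. (9), $\psi$ is also optimal for the angles $\theta+\frac\pi2e$. This shift multiplies each $W_i^2$ by $(-1)^{e_i}$.

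Relabeling outcomes does not change $W_i^2$. By Definition 1(b), the joint distribution of $W_1^2,\dots,W_n^2$ is therefore the same in all optimal realizations. Its support has at most $|D|\le2^m$ points, and $\Gamma$ acts freely on it. So $n-2m-m^2\le m$.

(iii) Record each $M_k$ as a vector in $\mathbb F_2^{2n}$ listing its observables, and let $\rho$ be the rank of these vectors. If $\rho=m$, a deterministic assignment reaches $\sum_k|c_k|$. That would be a one-dimensional optimal realization, so $\rho\le m-1$.

The sign changes of the $2n$ observables that preserve every $M_k$ form a group $\Lambda$ of order $2^{2n-\rho}$. Applying $\lambda\in\Lambda$ to the reference observables, while keeping $\chi$, gives an optimal realization of dimension $2^n$. By strictness, $\lambda$ is implemented by conjugation with a unitary $U_\lambda$ that fixes $\chi$.

The reference observables act irreducibly, so $U_\lambda U_{\lambda'}$ is proportional to $U_{\lambda\lambda'}$. Acting on $\chi$ shows that the factor is $1$. For $\lambda\ne1$, the unitary $U_\lambda$ anticommutes with some observable and is traceless. The projector $|\Lambda|^{-1}\sum_\lambda U_\lambda$ thus has trace $2^n/|\Lambda|$. It fixes $\chi$, so $|\Lambda|\le2^n$. This gives $n\le\rho\le m-1$.

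(iv) We may assume $n-m\ge2$. The realization has dimension $2^n$, so the unitary in Definition 1(a) is a product of single-qubit unitaries. Hence $\psi$ is locally equivalent to the complete graph state, and so to the GHZ state:
$$\psi=\tfrac1{\sqrt2}\big(|e_1\cdots e_n\rangle+|e_1^\perp\cdots e_n^\perp\rangle\big).$$
Let $G$ be the set of sites where $e_i$ is an eigenvector of $Z$, with eigenvalue $\sigma_i$.

Since $\psi$ is supported on $D$, it is fixed by $\prod_{i\in F}Z_i$ for all sets $F$ in a binary space of dimension at least $n-m$. This space is spanned by proper subsets of the sites. For a proper subset $F$,
$$\Big|\Big\langle\prod_{i\in F}Z_i\Big\rangle\Big|\le\prod_{i\in F}|\langle e_i|Z|e_i\rangle| ,$$
which forces $F\subset G$. Hence $|G|\ge n-m$.

For $i\in G$, both $A_i$ and $B_i$ are off-diagonal in the basis $e_i,e_i^\perp$. So $\langle M_k\rangle$ depends on the angles in $G$ only through $\sum_{i\in G\cap b_k}\sigma_i\theta_i$. If $|G|>m$, one angle could be moved to zero without changing any correlator, which is impossible as in (i). Thus $n-m\le m$. ∎

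The bound in (iii) is attained by McKague's test [6], and we recall the argument. Let $G_i=A_i\prod_{j\ne i}B_j$ and $G_0=A_1A_2A_3B_4\cdots B_n$, and take the expression $\sum_{i=1}^n\langle G_i\rangle-\langle G_0\rangle$. Its maximum $n+1$ forces $G_i\psi=\psi$ and $G_0\psi=-\psi$. The identities
$$G_2G_1G_3G_0=(B_1A_1)^2,\qquad(G_1G_j)^2=(A_1B_1)^2(B_jA_j)^2\quad(j\ge2)$$
then give $(A_iB_i)^2\psi=-\psi$ for all $i$. On the invariant subspace where all $(A_iB_i)^2=-\mathbb 1$, the observables are $X_i\otimes\mathbb 1$ and $Z_i\otimes\mathbb 1$. The stabilizer conditions fix the state there. So $n+1$ is the exact minimum for the task of Ref. [5].

Parts (iii) and (iv) show that both of our departures from Ref. [5] are forced. A sublinear inequality must leave some freedom in the observables, and it must target a state other than the complete graph state. All realizations used in the proof are tensor products, so the bounds also hold for spatially separated sites.

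## V. Robustness

Step 1 of the proof of Lemma 2 constructs $V$, $U$ and the $\Theta_i$, satisfying Eq. (3), for every realization. The next theorem says that a nearly optimal realization is close to an ideal one inside this structure.

**Theorem 4.** Suppose a $\kappa$-rigid expression takes the value $\eta_Q-\epsilon$, and put
$$\epsilon'=\Big(\frac12+\frac{1+h}\kappa\Big)\epsilon .$$
Then there is $\xi\in V$ with $U\xi=|C\rangle\otimes\mathrm{aux}$ such that, for all $i$,
$$\|\psi-\xi\|^2\le\epsilon',\qquad\big\|(e^{\mathrm iR_i\Theta_i}-e^{\mathrm iR_i\theta_i^*})\,\mathrm{aux}\big\|^2\le3\epsilon' .$$
The $n$ qubits extracted by $\Phi$ have fidelity at least $1-\epsilon'$ with $|C\rangle$. For $\mathcal L_n$ one has $\epsilon'\le5n^4\epsilon$, and for $\mathcal S_n$ one has $\epsilon'\le750\,n\epsilon$.

The proof is in the Appendix. The corresponding constant for the state fidelity in Ref. [5] is $2^{n+2}-7$. We claim no record for robustness itself. McKague's test also has polynomial constants [6], and size-independent bounds are known for the MABK inequalities, which have exponentially many terms [16]. Fewer correlators need not mean fewer experimental runs.

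## VI. Conclusions

With two dichotomic observables per site, the least number of correlators that certifies $n$ qubits and a genuinely entangled state is $(1+o(1))\log_2n$. Certifying all observables as well, up to outcome labels, takes $\Theta(\sqrt n)$. Fixing the labels too takes exactly $n+1$. This answers the scalability question of Ref. [5] within its scenario.

An additive gap of order $\log\log n$ remains at the first level, and a constant factor at the second. It is also open whether a logarithmic inequality can tolerate more noise than ours. Finally, our schemes assume the compatibility relations, and it would be useful to certify these with equally few sequential correlators, in the spirit of Ref. [10].

## Appendix: Proof of Theorem 4

Write $\epsilon=\epsilon_1+\epsilon_2$, where
$$\epsilon_1=\sum_{j=1}^\ell\big(1-\langle A^{s^{(j)}}\rangle\big),\qquad\epsilon_2=\langle H\rangle,\qquad H=h-J .$$
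Let $P=\prod_j\frac12(\mathbb 1+A^{s^{(j)}})$. Its factors are commuting projectors, so $\|(\mathbb 1-P)\psi\|^2\le\epsilon_1/2$. Since $0\le H\le2h$,
$$\|H^{1/2}P\psi\|\le\sqrt{\epsilon_2}+\sqrt{h\epsilon_1}\le\sqrt{(1+h)\epsilon}.$$
Equation (4), applied to $P\psi$ with weights $\nu(\theta)=\|E_\theta P\psi\|^2$, gives
$$\sum_\theta\nu(\theta)\bar\Delta(\theta)\le(1+h)\epsilon .$$

Let $Q$ be the sum of the $E_\theta$ with $\bar\Delta(\theta)<\kappa$. This condition is $C$-invariant, so $Q$ commutes with $A^s$ for all $s\in C$. Put $\xi=QP\psi$. Markov's inequality gives
$$\|\psi-\xi\|^2=\|(\mathbb 1-P)\psi\|^2+\|(\mathbb 1-Q)P\psi\|^2\le\frac\epsilon2+\frac{(1+h)\epsilon}\kappa=\epsilon' .$$
The vector $\xi$ satisfies the hypotheses of Eq. (5). Together with $\tau_i^2\le\pi^2/4<3$, this proves the claims about $U\xi$ and the $\Theta_i$.

The vector $\xi$ is an orthogonal projection of $\psi$, and $\Phi\xi$ has the form $|C\rangle\otimes\mathrm{aux}$. The fidelity therefore satisfies
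$$\|(\langle C|\otimes\mathbb 1)\Phi\psi\|^2\ge\|\xi\|^2\ge1-\epsilon' .$$

For $\mathcal L_n$ we have $h\le7$ and $R<n/3$, so
$$\epsilon'\le\big(\tfrac12+392R^4\big)\epsilon\le5n^4\epsilon .$$
For $\mathcal S_n$ we have $1+h<2p+n/(p-1)$ and $p\ge4$. Also $p^2\le8n/7$, because $p=4$ for $14\le n\le45$ and $p<2\sqrt{n/5}$ for $n>45$. Hence
$$\epsilon'\le\Big[\tfrac12+200\big(\tfrac{16}7+\tfrac43\big)n\Big]\epsilon\le750\,n\epsilon .\qquad∎$$
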